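# A short proof of the critical strong Feller theorem for the 3D stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Romito proved that every Markov solution of the three-dimensional Navier–Stokes equations with suitably non-degenerate trace-class noise is strong Feller in $H^\alpha$ for every $\alpha>1/2$. We give a short self-contained proof that treats all values of the parameters at once. It uses no truncation of the nonlinearity, no derivative of the flow and no regularity bootstrap. It also gives the endpoint $\alpha=1/2$, and continuity in total variation. One further paragraph shows that continuity at points of $H^{1/2}$ holds even for the $L^2$ topology.

## 1. Introduction

### Setting

Let $V_\sigma$ be the space of real, mean-zero, divergence-free fields on $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ with finite norm
$$\|u\|_\sigma^2=\sum_{k\ne0}|k|^{2\sigma}|u_k|^2 ,$$
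where $u_k$ are the Fourier coefficients. Put $H=V_0$, with inner product $\langle\cdot,\cdot\rangle$. Let $A=-\Delta$, so that $V_\sigma=D(A^{\sigma/2})$, and let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$. Fix $\nu>0$ and write
$$(Sx)(t)=e^{-\nu tA}x,\qquad (\mathcal IF)(t)=\int_0^te^{-\nu(t-s)A}F(s)\,ds .$$

We study
$$d\xi+\big(\nu A\xi+B(\xi,\xi)\big)\,dt=dW,$$
where $W$ is a Wiener process in $H$ with covariance $Q$. Throughout we make the assumption of [R, Assumption 2.4]:

**(N)** For some $\alpha_0>0$, the operator $A^{3/4+\alpha_0}Q^{1/2}$ is bounded on $H$ with bounded inverse.

Equivalently, $Q^{1/2}:H\to V_{3/2+2\alpha_0}$ is an isomorphism. The operators $Q$ and $A$ need not commute. We associate with $W$ the process $z=W-\nu\mathcal IAW$, which solves $dz+\nu Az\,dt=dW$ with $z(0)=0$.

Let $\xi$ be the canonical process on $\Omega=C([0,\infty);V_{-2})$. An *energy martingale solution* starting at $x\in H$ is a probability $\mathbb P_x$ on $\Omega$ with the following two properties.

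**(E1)** Almost surely $\xi_0=x$ and $\xi\in L^2_{\rm loc}H$. The process $W_t=\xi_t-x+\int_0^t(\nu A\xi+B(\xi,\xi))\,ds$, defined by testing against smooth fields, is a $Q$-Wiener process.

**(E2)** Almost surely $v=\xi-z\in L^\infty_{\rm loc}H\cap L^2_{\rm loc}V_1$. For each $t$, almost surely,
$$\tfrac12\|v(t)\|_0^2+\nu\int_0^t\|v\|_1^2\,ds\le\tfrac12\|x\|_0^2+\int_0^t\langle B(\xi,v),z\rangle\,ds. \tag{1}$$

Given a measurable family $(\mathbb P_x)_{x\in H}$ of such solutions, let $P_t(x,\cdot)$ be the law of $\xi_t$ on $H$ under $\mathbb P_x$, and put $P_t\phi(x)=\mathbb E_x\phi(\xi_t)$. The family is a *Markov solution* if it also satisfies:

**(M)** For each $x$ and almost every $s>0$, we have $P_t\phi(x)=P_s(P_{t-s}\phi)(x)$ for all $t\ge s$ and all bounded Borel $\phi:H\to\mathbb R$.

The Markov solutions of [R, Definition 2.2 and Theorem 2.3] have these properties, and we use no others.

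### Results

We write $\|\mu-\mu'\|_{\rm TV}=\sup_{|\phi|\le1}|\int\phi\,d\mu-\int\phi\,d\mu'|$.

**Theorem 1.** *There are a constant $C=C(\nu,\alpha_0,Q)$ and, for each $x\in V_{1/2}$, a time $T_x>0$ such that every Markov solution satisfies*
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_{\rm TV}\le C\big(T+T^{-1-\alpha_0}\|x-y\|_{1/2}\big) \tag{2}$$
*for all $y\in V_{1/2}$, $t>0$ and $0<T\le\min(t,T_x)$.*

*In particular, $P_t\phi\in C_b(V_\alpha)$ for every $t>0$, every bounded Borel $\phi:H\to\mathbb R$ and every $\alpha\ge\frac12$.*

The last assertion follows from (2) by letting $y\to x$ and then $T\to0$, since $\|\cdot\|_{1/2}\le\|\cdot\|_\alpha$. For $\alpha>\frac12$ it is the main theorem of Romito [R, Theorem 4.1].

**Theorem 2.** *Let $x\in V_{1/2}$, and let $x_n\in H$ satisfy $\|x_n-x\|_0\to0$. Then $\|P_t(x_n,\cdot)-P_t(x,\cdot)\|_{\rm TV}\to0$ for every Markov solution and every $t>0$.*

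### Previous results

Da Prato and Debussche [DD] constructed a transition semigroup for these equations with a strong Feller property. Flandoli and Romito [FR] proved, for $\alpha_0>1/6$, that every Markov solution is strong Feller in a strong topology depending on the noise. Romito [R] reached all $\alpha_0>0$ and all $\alpha>1/2$. He left $\alpha=1/2$ open, remarking that it would need a more refined method and a much longer paper. We know of no other proof of his theorem.

Hairer and Mattingly [HM] later gave a general strong Feller criterion for equations that may blow up. Zhu and Zhu [ZZ] applied it to Navier–Stokes with space-time white noise. The criterion requires a flow that is differentiable in the initial condition and in the noise. It produces a Girsanov shift by solving an ODE in the space of shifts. To apply it here one would still need a local solution theory, estimates for the linearised flow, and weak–strong uniqueness.

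### What is new

The main contribution is the proof. To our knowledge the endpoint $\alpha=1/2$ and Theorem 2 are also new. The proof rests on two observations.

1. A solution starting at $y$ can be steered onto a solution $u$ starting at $x$ along a path $u+\theta w$, where $\theta(t)$ decreases from $1$ to $0$. If $w$ solves a suitable quadratic equation, the force needed is exactly $\theta'w$.
2. With the Fourier weight $1+\sqrt t\,|k|$, the estimates that construct $u$ and $w$ also show that $\theta'w$ is an admissible Girsanov drift.

The table shows what happens to each part of the earlier proof.

| In [R] | Here |
|---|---|
| Estimates of the nonlinearity (5.9–5.12) | Lemma 3 |
| Well-posedness and exit times for a truncated equation, in several parameter ranges (5.1–5.8) | Lemma 4, one contraction and a moment bound |
| Derivative of the flow and the Bismut–Elworthy–Li formula (3.3, 3.4) | A second contraction and Girsanov's theorem |
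| Iterative lowering of the Sobolev exponent (4.2, 4.3) | Not needed |
| Weak–strong uniqueness (3.6) | Lemma 6 |

We do not reprove the log-Lipschitz modulus of [R, Theorem 3.2], a separate estimate valid for a restricted range of $\alpha>1$.

Several ideas are borrowed. The reduction to short times by the Markov property and weak–strong uniqueness is from [FR]. Coupling by change of measure is from [ATW]. Our force is a linear feedback with singular gain $\theta'/\theta$, as in Wang [W]. Wang and Xu [WX] use a related coupling for hyperdissipative equations, but their drift contains the nonlinearity, which is too rough here. The contraction in $L^4V_1$ is a standard route to the Fujita–Kato theorem [FK], [BCD, Chapter 5]. The weight is a polynomial version of the Gevrey weights of [FT, L]. Lemma 6 is the classical energy argument [S], and conditioning on the noise goes back to [YW].

Beyond elementary analysis and probability, we use only the Sobolev embedding, regular conditional probabilities and Girsanov's theorem.

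## 2. Two estimates

From now on $0<T\le1$ and $L^pV_\sigma=L^p(0,T;V_\sigma)$. Constants depend only on $\nu,\alpha_0,Q$, and never on $T$.

For $0<\sigma<\frac32$, the Sobolev embedding $H^\sigma(\mathbb T^3)\subset L^{6/(3-2\sigma)}$ and Hölder's inequality give
$$\|\varphi\chi\|_{L^2}\le C_\sigma\|\varphi\|_{H^\sigma}\|\chi\|_{H^{3/2-\sigma}}. \tag{3}$$
For $u,v,w\in V_1$, the case $\sigma=\frac12$ and an integration by parts give, respectively,
$$|\langle B(u,v),w\rangle|\le C\|u\|_{1/2}\|v\|_1\|w\|_1,\qquad \langle B(u,v),w\rangle=-\langle B(u,w),v\rangle. \tag{4}$$

Fix
$$a=2\alpha_0,\qquad \varepsilon=\min(\alpha_0,\tfrac14),\qquad r=a-\varepsilon\ \ge\varepsilon .$$
Let $M_t$ be the Fourier multiplier with symbol $m_t(k)=1+\sqrt t\,|k|$. Define Banach spaces $X$ and $Y$ by
$$\|u\|_X=\|M_t^ru(t)\|_{L^4V_1},\qquad \|F\|_Y=\|M_t^aF(t)\|_{L^2V_{-1/2}}.$$
Two exponents are needed because $z\in X$ requires $r<a$, while Girsanov's theorem requires the exponent $a$. The first lemma recovers the difference.

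**Lemma 3.** $\|B(u,v)\|_Y\le C\|u\|_X\|v\|_X$.

*Proof.* Fix $t$ and write $m=m_t$. Since $u$ is divergence-free, $|B(u,v)_k|\le|k|\sum_{j+l=k}|u_j||v_l|$. Hence
$$|k|^{-1/2}m(k)^a|B(u,v)_k|\le\sum_{j+l=k}|k|^{1/2}m(k)^a|u_j||v_l| .$$
The right side is symmetric in $u$ and $v$, so it suffices to treat the terms with $|j|\ge|l|>0$. For these, $|k|\le2|j|$ and $m(j)\le m(l)|j|/|l|$. Using $\varepsilon\le r$, we get
$$|k|^{1/2}m(k)^a\le C|j|^{1/2}m(j)^r\,m(j)^\varepsilon\le C\,|j|^{1/2+\varepsilon}m(j)^r\cdot|l|^{-\varepsilon}m(l)^r .$$
So these terms sum to at most $C(\varphi\chi)_k$, where $\varphi$ and $\chi$ are the mean-zero scalar functions with Fourier coefficients
$$\varphi_j=|j|^{1/2+\varepsilon}m(j)^r|u_j|,\qquad \chi_l=|l|^{-\varepsilon}m(l)^r|v_l| .$$
By (3),
$$\|\varphi\chi\|_{L^2}\le C\|\varphi\|_{H^{1/2-\varepsilon}}\|\chi\|_{H^{1+\varepsilon}}\le C\|M_t^ru\|_1\|M_t^rv\|_1 .$$
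Parseval's identity gives $\|M_t^aB(u,v)\|_{-1/2}\le C\|M_t^ru\|_1\|M_t^rv\|_1$. Now apply Hölder's inequality in time. ∎

**Lemma 4.** *For $p\in\{2,4,\infty\}$ and $w=Sx+\mathcal IF$,*
$$\|M_t^aw(t)\|_{L^pV_{1/2+2/p}}\le C\big(\|x\|_{1/2}+\|F\|_Y\big).$$

*Proof.* Put $\kappa_k(t)=m_t(k)^ae^{-\nu t|k|^2}$. This is a fixed, rapidly decaying function of $t|k|^2$, so $\|\kappa_k\|_{L^q(0,\infty)}\le C|k|^{-2/q}$ for $1\le q\le\infty$. Since $m_t\le m_{t-s}m_s$,
$$m_t(k)^a|w_k(t)|\le\kappa_k(t)|x_k|+\int_0^t\kappa_k(t-s)\,m_s(k)^a|F_k(s)|\,ds .$$
Young's convolution inequality with $\frac1q=\frac12+\frac1p$ gives
$$|k|^{1/2+2/p}\,\|m_t(k)^aw_k\|_{L^p(0,T)}\le C|k|^{1/2}|x_k|+C|k|^{-1/2}\|m_t(k)^aF_k\|_{L^2(0,T)} .$$
Take the $\ell^2$ norm in $k$. Since $p\ge2$, Minkowski's inequality gives $\|\cdot\|_{L^p_t\ell^2_k}\le\|\cdot\|_{\ell^2_kL^p_t}$, and the claim follows. ∎

Since $r\le a$, Lemma 3 and the case $p=4$ of Lemma 4 give a constant $K$ such that
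$$\|Sx\|_X\le K\|x\|_{1/2},\qquad \|\mathcal IB(u,v)\|_X\le K\|u\|_X\|v\|_X . \tag{5}$$
We set $\rho=1/(12K)$.

## 3. Steering one solution onto another

**Proposition 5.** *Let $\|g\|_X\le\rho$ and $K\|h\|_{1/2}\le\rho$. There are $u,\tilde u\in X$ and a force $f$ such that*
$$u=g-\mathcal IB(u,u),\qquad \tilde u=g+Sh+\mathcal If-\mathcal IB(\tilde u,\tilde u),\qquad \tilde u(T)=u(T), \tag{6}$$
$$\|f\|_{L^2V_{3/2+2\alpha_0}}\le CT^{-1-\alpha_0}\|h\|_{1/2}. \tag{7}$$
*If $g$ is a progressively measurable process and $h$ is deterministic, then $f$ is progressively measurable.*

Here $g$ is given at every time, and the equations in (6) hold at every time.

*Proof.* By (5), the map $u\mapsto g-\mathcal IB(u,u)$ preserves the closed ball of radius $2\rho$ in $X$. Its Lipschitz constant there is at most $4K\rho=\frac13$. Let $u$ be its fixed point.

Put $\theta(t)=1-(t/T)^{1+\alpha_0}$, and consider the equation
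$$w=Sh-\mathcal IF(w),\qquad F(w)=B(u,w)+B(w,u)+B(\theta w,w). \tag{8}$$
Let $R=K\|h\|_{1/2}\le\rho$. On the closed ball of radius $2R$ in $X$, the right side has norm at most $R+6K\rho\cdot2R=2R$ and Lipschitz constant at most $8K\rho=\frac23$. So (8) has a solution with $\|w\|_X\le2R$. Define
$$\tilde u=u+\theta w,\qquad f=\theta'w .$$

Since $\theta(T)=0$, we have $\tilde u(T)=u(T)$. Bilinearity gives $\theta F(w)=B(\tilde u,\tilde u)-B(u,u)$. Therefore, in each Fourier mode,
$$(\theta w)'+\nu A(\theta w)=f-B(\tilde u,\tilde u)+B(u,u),\qquad(\theta w)(0)=h .$$
Writing this in integral form and adding the equation for $u$ gives (6).

Next, $|\theta'(t)|\,|k|^{a}\le(1+\alpha_0)T^{-1-\alpha_0}m_t(k)^a$. So Lemma 4 with $p=2$ gives
$$\|f\|_{L^2V_{3/2+a}}\le CT^{-1-\alpha_0}\|M_t^aw\|_{L^2V_{3/2}}\le CT^{-1-\alpha_0}\big(\|h\|_{1/2}+\|F(w)\|_Y\big).$$
By Lemma 3, $\|F(w)\|_Y\le C\rho R\le C\|h\|_{1/2}$. This proves (7).

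Finally, suppose that $g$ is progressively measurable. The operator $\mathcal I$ involves only the past, so the Picard iterates $u^n$, started from $0$, are progressively measurable. By Lemma 3 and the case $p=\infty$ of Lemma 4, the functions $u^n-g$ converge in $V_{1/2}$, uniformly in time. Hence $u$ is progressively measurable. The same argument then applies to $w$, and hence to $f$. ∎

## 4. Weak–strong uniqueness

This section is deterministic. Let $x\in H$, and let $\zeta\in C([0,T];V_{-2})\cap L^4V_1$ with $\zeta(0)=0$. A *solution with data $(x,\zeta)$* is a path $\xi\in C([0,T];V_{-2})\cap L^2V_1$ such that
$$\xi=Sx+\zeta-\mathcal IB(\xi,\xi).$$
Equivalently, $v=\xi-\zeta$ has absolutely continuous Fourier coefficients, $v(0)=x$, and $v'=-\nu Av-B(\xi,\xi)$.

We call the solution *strong* if $\xi\in L^4V_1$. We call it *Leray* if $v\in L^\infty H$ and (1), with $\zeta$ in place of $z$, holds for almost every $t\in[0,T]$.

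**Lemma 6.** *Let $u$ be a strong solution with data $(x,\zeta)$, and let $\xi$ be a Leray solution with data $(y,\zeta)$. Then*
$$\nu\int_0^T\|\xi-u\|_1^2\,dt\le\|y-x\|_0^2\,\exp\Big(C\int_0^T\|u\|_1^4\,dt\Big).$$
*In particular, if $y=x$ then $\xi(t)=u(t)$ for every $t\in[0,T]$.*

*Proof.* Put $v=\xi-\zeta$, $\bar v=u-\zeta$ and $\delta=\xi-u=v-\bar v$. By interpolation, $v\in L^\infty H\cap L^2V_1\subset L^4V_{1/2}$, so $\xi\in L^4V_{1/2}\cap L^2V_1$. By (4), the last integral in (1) converges absolutely, and we have
$$v'\in L^{4/3}V_{-1},\quad \bar v\in L^4V_1,\qquad \bar v'\in L^2V_{-1},\quad v\in L^2V_1 .$$
We may therefore apply the product rule to each Fourier mode and sum over the modes. For almost every $t$,
$$\langle v(t),\bar v(t)\rangle=\langle y,x\rangle+\int_0^t\big(\langle v',\bar v\rangle+\langle\bar v',v\rangle\big),\qquad \tfrac12\|\bar v(t)\|_0^2=\tfrac12\|x\|_0^2+\int_0^t\langle\bar v',\bar v\rangle .$$
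In particular $\bar v$ and $\delta$ belong to $L^\infty H$.

By the antisymmetry in (4), $\langle B(\xi,v),\zeta\rangle=-\langle B(\xi,\xi),v\rangle$ at almost every time. So (1) reads
$$\tfrac12\|v(t)\|_0^2\le\tfrac12\|y\|_0^2+\int_0^t\langle v',v\rangle .$$
Combining the three relations gives
$$\tfrac12\|\delta(t)\|_0^2\le\tfrac12\|y-x\|_0^2+\int_0^t\langle\delta',\delta\rangle .$$

Now $\delta'=-\nu A\delta-B(\xi,\delta)-B(\delta,u)$. By (4), interpolation and Young's inequality,
$$\langle\delta',\delta\rangle\le-\nu\|\delta\|_1^2+C\|u\|_1\|\delta\|_0^{1/2}\|\delta\|_1^{3/2}\le-\tfrac\nu2\|\delta\|_1^2+C\|u\|_1^4\|\delta\|_0^2 .$$
Gronwall's lemma gives the estimate. If $y=x$, then $\xi=u$ almost everywhere, and hence everywhere by continuity in $V_{-2}$. ∎

## 5. Proof of Theorem 1

Let $\mu$ be the law of $z$ on $C([0,T];V_{-2})$. It is the same for every $Q$-Wiener process. Fix a Borel function $\psi:H\to[-1,1]$, extended by zero to $V_{-2}$.

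**Step 1: the noise is small on short intervals.** Let $e$ be a unit eigenvector of $A$ with eigenvalue $|k|^2$. By (N) and duality, $\|Q^{1/2}e\|_0\le C|k|^{-3/2-a}$. The Ornstein–Uhlenbeck process $\langle z(t),e\rangle$ has variance at most $\|Q^{1/2}e\|_0^2/(2\nu|k|^2)$. Summing over an eigenbasis,
$$\mathbb E\|z(t)\|_{1+r}^2\le C\sum_{k\ne0}|k|^{2+2r}\,|k|^{-5-2a}=C\sum_{k\neq0}|k|^{-3-2\varepsilon}<\infty .$$
Since $z(t)$ is Gaussian, $\mathbb E\|z(t)\|_{1+r}^4\le C$ as well. For $t\le1$ we have $m_t(k)\le2|k|$, so $\mathbb E\|z\|_X^4\le CT$. Thus $z\in L^4V_1$ almost surely, and by Markov's inequality
$$\mu\{\zeta:\|\zeta\|_X>\rho/2\}\le CT. \tag{9}$$

**Step 2: conditioning on the noise.** Let $y\in H$. By (E1), (E2), Step 1 and Fubini's theorem, $\xi$ is $\mathbb P_y$-almost surely a Leray solution with data $(y,z)$.

Since $\Omega$ is Polish, $\mathbb P_y$ has regular conditional probabilities $\mathbb P_y^\zeta$ given $z|_{[0,T]}=\zeta$. For $\zeta$ outside a $\mu$-null Borel set $N_y$, the measure $\mathbb P_y^\zeta$ is carried by Leray solutions with data $(y,\zeta)$.

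Put $\Psi_y(\zeta)=\int\psi(\xi_T)\,d\mathbb P_y^\zeta$. Then $|\Psi_y|\le1$ and $P_T\psi(y)=\int\Psi_y\,d\mu$. By Lemma 6,
$$\Psi_y(\zeta)=\psi(u(T))\quad\text{whenever }\zeta\notin N_y\text{ and }u\text{ is a strong solution with data }(y,\zeta). \tag{10}$$

**Step 3: the coupling.** Let $x\in V_{1/2}$. By (5), the function $t\mapsto\|M_t^r(Sx)(t)\|_1^4$ is integrable on $(0,1)$. So there is $T_x\in(0,1]$ such that $\|Sx\|_X\le\rho/2$ whenever $T\le T_x$. Fix such a $T$, and let $y=x+h$ with $K\|h\|_{1/2}\le\rho$.

Take a cylindrical Wiener process $\beta$ on $H$, defined on some filtered probability space with measure $\mathbb P$. Let $z$ be associated with $W=Q^{1/2}\beta$, and put
$$g(t)=(Sx)(t)+z(t)\,\mathbf 1\Big\{\int_0^t\|M_s^rz(s)\|_1^4\,ds\le(\rho/2)^4\Big\}.$$
This process is progressively measurable, and $\|g\|_X\le\rho$. Let $u,\tilde u,f$ be given by Proposition 5, and put $\tilde z=z+\mathcal If$.

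On the event $G=\{\|z\|_X\le\rho/2\}$ we have $g=Sx+z$. By (6), on this event $u$ and $\tilde u$ are strong solutions with data $(x,z)$ and $(y,\tilde z)$ respectively, and $u(T)=\tilde u(T)$.

**Step 4: change of measure.** Put $b=Q^{-1/2}f$. By (N) and (7), we have the deterministic bound
$$\int_0^T\|b\|_0^2\,dt\le\eta^2,\qquad \eta=CT^{-1-\alpha_0}\|h\|_{1/2}.$$
For a progressively measurable $b$ with such a bound, Girsanov's theorem with Novikov's criterion [DZ, Chapter 10] states that
$$D=\exp\Big(-\int_0^T\langle b,d\beta\rangle-\frac12\int_0^T\|b\|_0^2\,dt\Big)$$
has mean one, and that $\beta+\int_0^\cdot b\,dt$ is a cylindrical Wiener process on $[0,T]$ under $D\cdot\mathbb P$.

The same statement for $2b$ gives $\mathbb ED^2\le e^{\eta^2}$. Hence
$$\mathbb E|D-1|\le\min\big(2,(e^{\eta^2}-1)^{1/2}\big)\le2\eta .$$

The process $\tilde z$ is the one associated with $W+\int_0^\cdot f\,dt$, so it has law $\mu$ under $D\cdot\mathbb P$. Since $D>0$, it follows that $\tilde z\notin N_y$ $\mathbb P$-almost surely. Also $z\notin N_x$ almost surely. By (10) and Step 3, $\Psi_x(z)=\Psi_y(\tilde z)$ almost surely on $G$. Using (9), we conclude that
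$$
\begin{aligned}
|P_T\psi(x)-P_T\psi(y)|&=\big|\mathbb E\Psi_x(z)-\mathbb E[D\,\Psi_y(\tilde z)]\big|\\
&\le2\,\mathbb P(G^c)+\mathbb E|D-1|\\
&\le C\big(T+T^{-1-\alpha_0}\|x-y\|_{1/2}\big).
\end{aligned}\tag{11}
$$
If $K\|x-y\|_{1/2}>\rho$, the final bound holds after enlarging $C$, because the left side is at most $2$ and $T\le1$.

**Step 5: the Markov property.** Let $0<T\le\min(t,T_x)$ and $|\phi|\le1$. Choose $s\in(T/2,T)$ at which (M) holds for both $x$ and $y$. Apply (11) with $s$ in place of $T$ and with $\psi=P_{t-s}\phi$. This gives (2). ∎

## 6. Proof of Theorem 2

This section is not needed for Romito's theorem.

It suffices to show that every subsequence has a further subsequence along which the conclusion holds. So we may assume that $\sum_{n\ge1}\|x_n-x\|_0^2<\infty$. Put $x_0=x$ and fix $0<T\le\min(t,T_x)$.

On one probability space, draw $\zeta$ with law $\mu$. Given $\zeta$, draw independent paths $\xi^n$, $n\ge0$, with the laws $\mathbb P_{x_n}^\zeta$ of Step 2. Then $\xi^n$ has law $\mathbb P_{x_n}$ and is almost surely a Leray solution with data $(x_n,\zeta)$.

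On $G=\{\|\zeta\|_X\le\rho/2\}$, Proposition 5 provides a strong solution with data $(x,\zeta)$. By Lemma 6, almost surely on $G$, this solution equals $\xi^0$ and
$$\int_0^T\sum_{n\ge1}\|\xi_s^n-\xi_s^0\|_1^2\,ds<\infty .$$
By Fubini's theorem, for almost every $s\in(0,T)$ we have $\xi^n_s\to\xi^0_s$ in $V_1$ almost surely on $G$. Choose such an $s$ at which (M) holds for every $x_n$, $n\ge0$. Then
$$\|P_t(x_n,\cdot)-P_t(x,\cdot)\|_{\rm TV}\le2\,\mathbb P(G^c)+\mathbb E\Big[\mathbf 1_G\,\|P_{t-s}(\xi_s^n,\cdot)-P_{t-s}(\xi^0_s,\cdot)\|_{\rm TV}\Big].$$
By Theorem 1, the map $y\mapsto P_{t-s}(y,\cdot)$ is continuous in total variation on $V_1$. So the integrand is measurable, and the expectation tends to zero by dominated convergence. By (9), the upper limit of the left side is at most $CT$. Let $T\to0$. ∎
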